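\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Nonlinear stability of inflation and late acceleration in nonconservative unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Unimodular gravity is coupled to a barotropic fluid through a local, causal law of energy transfer. We prove that every flat Friedmann solution obeying explicit growth and regularity conditions is globally stable under small nonlinear perturbations with no symmetry. The result covers power-law acceleration, with no residual cosmological constant, for every nonzero causal sound speed. It also covers histories that run from inflation without an inflaton through a decelerating era to late acceleration. The permitted size of the perturbation does not depend on the number of e-folds.
\end{abstract}

\maketitle

The standard account of cosmic history contains two periods of accelerated expansion. The first is inflation \cite{guth}, which is usually driven by the potential energy of a scalar field. The second was discovered through supernova observations \cite{sn} and is usually ascribed to a cosmological constant. Both explanations are robust in a precise sense: small inhomogeneities do not destroy the acceleration, even in the full nonlinear theory. This is known for a positive cosmological constant in vacuum \cite{friedrich86}, for scalar fields, including power-law inflation \cite{ringstrom}, and for a cosmological constant together with a fluid $p=w\rho$, $0\le w\le1/3$ \cite{fluids}. For $1/3<w<1$ an instability of the fluid velocity was predicted by Rendall and has been seen numerically \cite{rendall}, and stability has been proved for certain strongly tilted backgrounds \cite{fmo}. Stability has also been established for Einstein--de Sitter expansion with suitable fluids \cite{bfw}.

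Unimodular gravity \cite{unimodular} offers another source of acceleration, since its field equations do not force the energy of matter to be conserved. Bock \cite{bock} proposed that a modified divergence law could produce both inflation and late acceleration, and examined the proposal in exactly homogeneous universes. Later work has obtained an effective cosmological constant from nonconservation \cite{josset}, late-time diffusion cosmologies \cite{corral}, and inflation with an exit to the radiation era \cite{leon}. The diffusion term has also been reconstructed from the homogeneous phase space \cite{gomez}. These studies concern homogeneous solutions and, in some cases, their linear perturbations. Herrera and Bonder \cite{herrera} proved local well-posedness in vacuum and gave sufficient conditions for it with matter. We know of no result showing that acceleration by nonconservation survives nonlinear inhomogeneous evolution.

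Here we prove such a result. Rather than treating a single late-time attractor, we treat a whole class of expansion histories, which may include long decelerating eras, with one set of constants. For asymptotically de Sitter solutions with $\rho\propto a^{-m}$ we also locate the threshold of stability, at $m=4$. The proof uses gauge source functions \cite{friedrich85} with damping, as in Ref.~\cite{ringstrom}. It combines a crude bound on high derivatives with pointwise bounds through interpolation, a strategy familiar from work on big bang singularities \cite{frs}. The pointwise bounds are a rigorous version of the long-wavelength approximation \cite{salopek}.

In units with $8\pi G=1$ and unit speed of light, the unimodular field equations are
\begin{equation}
R_{\mu\nu}-\tfrac14Rg_{\mu\nu}=T_{\mu\nu}-\tfrac14Tg_{\mu\nu}.
\end{equation}
With $Q=(R+T)/4$, these equations and their divergence become
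\begin{equation}
\label{einstein}
G_{\mu\nu}+Qg_{\mu\nu}=T_{\mu\nu},\qquad \nabla^\mu T_{\mu\nu}=\nabla_\nu Q .
\end{equation}
We work in general coordinates. Coordinates of unit determinant are recovered by taking $\int\sqrt{-g}\,dx^0$ as the time. The source is a perfect fluid with four-velocity $u^\mu$ and smooth equation of state $p(\rho)$, where $p\to0$ as $\rho\to0$. We write
\[
h=\rho+p,\quad c^2=\frac{dp}{d\rho},\quad P=p-Q,\quad\theta=\nabla_\mu u^\mu,
\]
and a dot stands for $u^\mu\nabla_\mu$. The system is closed by the law
\begin{equation}
\label{law}
\dot Q=-\Gamma(Q),
\end{equation}
where $\Gamma$ is smooth and positive on the range of $Q$ considered. Homogeneous laws of this type are known from models of vacuum decay \cite{watson}, and covariant energy exchange with the vacuum is discussed in Ref.~\cite{wands}. The fluid equations are
\begin{equation}
\label{euler}
\dot\rho+h\theta=\Gamma,\qquad
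h\dot u^\mu+(g^{\mu\nu}+u^\mu u^\nu)\nabla_\nu P=0 .
\end{equation}

Consider a flat, expanding Friedmann solution with scale factor $a$ and Hubble rate $H$, defined for $N=\ln(a/a_0)\ge-1$. Bars mark its matter variables and a prime denotes $\partial_N$. Define
\begin{equation}
\epsilon=-\frac{H'}{H},\quad q=\frac{\Gamma(\bar Q)}{H\bar h},\quad
\lambda=\frac1{aH},\quad M=a^4\bar h .
\end{equation}
The background equations are
\begin{equation}
\label{background}
\begin{gathered}
3H^2=\bar\rho+\bar Q,\qquad \bar h=2\epsilon H^2,\\
\bar\rho'=(q-3)\bar h,\qquad \bar Q'=-q\bar h .
\end{gathered}
\end{equation}
The expansion accelerates when $\epsilon<1$. Since $\epsilon>0$, it is never exactly exponential. We scale the spatial coordinates so that $\lambda(0)=1$, and take them on a torus $T^3$ of side $L$.

We call the background \emph{admissible}, with constants $\kappa\in(0,1)$ and $K_0,K_1,\dots$, if for every $j\ge0$
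\begin{gather}
\kappa\le c^2\le1,\qquad |(\rho\,\partial_\rho)^jc^2|\le K_j,\label{A1}\\
\epsilon\le3-\kappa,\qquad |\partial_N^{\,j}q|\le K_j,\label{A2}
\end{gather}
and if, whenever $0\le N_1\le N$,
\begin{equation}
\label{A3}
\lambda(N_1)M(N_1)\le K_0\,e^{-\kappa N}M(N).
\end{equation}
Setting $N_1=N$ gives $\lambda\le K_0e^{-\kappa N}$. This says that the comoving Hubble radius shrinks on balance since $N=0$, although it may grow for long periods. When $\lambda M$ is nondecreasing, this horizon condition is equivalent to (\ref{A3}).

To describe a general solution, let $x^0$ be the conformal time of the background, so that $\lambda\partial_0=\partial_N$. Write $g=a^2\hat g$, with
\[
\hat g=-\alpha^2(dx^0)^2+\gamma_{ij}(dx^i+\beta^idx^0)(dx^j+\beta^jdx^0).
\]
We fix the coordinates by
\begin{equation}
\label{gauge}
\begin{aligned}
\lambda\alpha^2\,\Box_{\hat g}x^0&=-15(\alpha-1),\\
\lambda\alpha^2\,(\Box_{\hat g}x^i+\beta^i\Box_{\hat g}x^0)&=-\beta^i,
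\end{aligned}
\end{equation}
with $\alpha=1$ and $\beta^i=0$ at $N=0$. The perturbation is
\[
U=(\hat g_{\mu\nu}-\eta_{\mu\nu},\,f_{\sigma\mu\nu},\,y,\,v_i,\,z),
\]
where $\eta_{\mu\nu}$ is the Minkowski metric and
\begin{equation}
\begin{gathered}
f_{\sigma\mu\nu}=\lambda\partial_\sigma\hat g_{\mu\nu},\qquad v_i=u_i/a,\\
P=\bar P(N)+\bar h(N)\,y,\qquad Q=\bar Q(N+z).
\end{gathered}
\end{equation}
Thus $z$ measures the perturbation of $Q$ in e-folds. It is well defined because $\bar Q$ is strictly decreasing. We decompose the second fundamental form of the slices as
\[
\Theta^i{}_j=H\left[(1+b)\delta^i_j+\Sigma^i{}_j\right],\qquad\Sigma^i{}_i=0 .
\]
We also put $\epsilon_{\rm loc}=-3\dot\theta/\theta^2$. The local scale factor of a fluid element accelerates exactly when $\epsilon_{\rm loc}<1$. Below, $\|\cdot\|$ is the supremum over a slice and $\partial$ without an index is the spatial gradient.

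The data $(\gamma,\Theta,\rho,v,Q)$ at $N=0$, together with (\ref{gauge}), determine $U(0)$. They must satisfy the Hamiltonian and momentum constraints of (\ref{einstein}). Since $\bar h>0$, the implicit function theorem solves these pointwise for $\rho$ and $v_i$ when $\gamma$, $\Theta$ and $z$ are arbitrary functions close enough to their background values. No symmetry is imposed, and vorticity is allowed.

\medskip
\noindent\textbf{Theorem.} \emph{There are an integer $s$ and constants $\delta_0,C>0$, depending only on $\kappa$, the $K_j$ and $L$, with the following property. For any admissible background, and any smooth data satisfying the constraints with $\delta=\|U(0)\|_{H^s}\le\delta_0$, the solution of Eqs.~(\ref{einstein})--(\ref{euler}) exists and is smooth for all $N\ge0$. It is future timelike and null geodesically complete, and}
\begin{gather}
\|U\|+\|\epsilon_{\rm loc}-\epsilon\|\le C\delta,\label{main1}\\
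\|v\|+\|\Sigma\|+\lambda\|\partial U\|\le C\delta\,e^{-\kappa N/2}.\label{main2}
\end{gather}
\emph{Moreover, $\gamma_{ij}$ converges uniformly as $N\to\infty$.}
\medskip

Every fluid element therefore accelerates when $\epsilon<1-C\delta$ and decelerates when $\epsilon>1+C\delta$. Tilt, shear and spatial curvature, the last two in Hubble units, decay exponentially in $N$.

We begin the proof by putting the equations in symmetric hyperbolic form. Call a function of $(N,U)$ \emph{regular} if it is smooth for $N\ge0$ and $U$ in a fixed neighborhood of zero, with the neighborhood and bounds on all derivatives depending only on $\kappa$ and the $K_j$. From (\ref{background}),
\[
(\ln\bar h)'=(1+\bar c^2)(q-3),\qquad(\ln\epsilon)'=(\ln\bar h)'+2\epsilon .
\]
Together with (\ref{A1}), (\ref{A2}) and $\kappa\le p/\rho\le1$, this shows that $\epsilon$ and the logarithmic derivatives of $\epsilon$, $\bar h$, $\bar\rho$ and $\bar p$ are regular. Since
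\[
p=\bar p+\bar h\,y-\int_N^{N+z}q\bar h\,dN_1 ,
\]
the quantities $J=h/\bar h$, $c^{\pm2}$, $\rho/H^2$, $p/H^2$, $Q/H^2$ and $\Gamma/(Hh)$ are regular. So are $b$ and $\Sigma$, which vanish at $U=0$.

Equations (\ref{gauge}) have the form $\Box_{\hat g}x^\mu=\mathcal F^\mu(\hat g)/\lambda$. They therefore prescribe $\Box_gx^\mu$ in terms of the coordinates and the undifferentiated metric. Set $V^\mu=a^{-2}(\mathcal F^\mu/\lambda-\Box_{\hat g}x^\mu)$ and consider the reduced equations
\[
R_{\mu\nu}-\nabla_{(\mu}V_{\nu)}=T_{\mu\nu}+(Q-\tfrac12T)g_{\mu\nu}.
\]
We have $\partial_0\ln a=\lambda^{-1}$, $\partial_0^2\ln a=(1-\epsilon)\lambda^{-2}$, $\partial_\sigma\hat g=f_\sigma/\lambda$ and $a^2H^2=\lambda^{-2}$. Hence the reduced equations read
\[
\lambda^2\hat g^{\sigma\tau}\partial_\sigma\partial_\tau\hat g_{\mu\nu}=\mathcal G_{\mu\nu}(N,U)
\]
with $\mathcal G$ regular. Suppressing the indices $\mu\nu$, their first-order form is
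\begin{equation}
\label{wave}
\begin{gathered}
\hat g'=f_0,\\
\hat g^{ij}(f_j'-\lambda\partial_jf_0)=(\epsilon-1)\hat g^{ij}f_j,\\
-\hat g^{00}f_0'-2\lambda\hat g^{0i}\partial_if_0-\lambda\hat g^{ij}\partial_if_j\\
=-\mathcal G-(\epsilon-1)\hat g^{00}f_0 .
\end{gathered}
\end{equation}

For the fluid, $\hat u^\mu=au^\mu$ is a regular function of $\hat g$ and $v$. The three vectors $X^{\mu i}=\partial\hat u^\mu/\partial v_i$ span the space orthogonal to $\hat u$, so $Y^{ij}=\hat g_{\mu\nu}X^{\mu i}X^{\nu j}$ is positive definite. Equations (\ref{law}) and (\ref{euler}) give $\dot P+c^2h\theta=(1+c^2)\Gamma$. We divide this equation by $c^2hH$ and contract the momentum equation with the vectors $X^{\mu i}$. The result is
\begin{equation}
\label{fluid}
\begin{aligned}
\lambda\left[(c^2J)^{-1}\hat u^\mu\partial_\mu y+X^{\mu j}\partial_\mu v_j\right]&=\text{regular},\\
\lambda\left[X^{\mu i}\partial_\mu y+JY^{ij}\hat u^\mu\partial_\mu v_j\right]&=\text{regular}.
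\end{aligned}
\end{equation}
Let a tilde denote a background quantity evaluated at $N+z$. The law (\ref{law}) says that $u^\mu\partial_\mu(N+z)=\tilde H$, that is,
\begin{equation}
\label{clock}
\lambda\hat u^\mu\partial_\mu z=\tilde H/H-\hat u^0 .
\end{equation}
Together, (\ref{wave})--(\ref{clock}) form a system
\begin{equation}
\label{system}
A^0U'+\lambda A^i\partial_iU=F(N,U).
\end{equation}
The matrices $A^\mu$ are symmetric and regular, and $A^0$ is uniformly positive for small $U$. The source $F$ is regular, and $F(N,0)=0$ because the background is a solution. Signals travel on the light cone, on the sound cone and along the flow, so the theory is causal.

A symmetric hyperbolic system with smooth data has a unique smooth local solution. The solution continues as long as $U$ stays in a compact part of the domain of the coefficients and $\|\partial U\|$ stays bounded \cite{taylor}. The difference $f_i-\lambda\partial_i\hat g$ obeys a linear homogeneous ordinary differential equation, so it remains zero. The fluid equations make $T_{\mu\nu}-Qg_{\mu\nu}$ divergence free, and the Bianchi identity then gives a linear homogeneous wave equation for $V^\mu$. Initially $V^\mu=0$ by the choice of $\partial_0\alpha$ and $\partial_0\beta^i$, and $\partial_0V^\mu=0$ by the constraints. Hence $V^\mu$ vanishes identically \cite{friedrich85}, and we may use both (\ref{gauge}) and the full equations (\ref{einstein}).

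Put $D=\lambda\|\partial U\|$ and suppose that, on some interval starting at $N=0$,
\begin{equation}
\label{boot}
\|U\|+D\le B\delta .
\end{equation}
For large $B$ this holds initially, by Sobolev embedding. We shall choose $s$ first, then $B$, and finally $\delta_0$, so that $B\delta$ is as small as required. Constants denoted by $C$ do not depend on $B$, on the interval or on the background. Note that $\|U'\|\le CB\delta$ by (\ref{system}).

The high derivatives are estimated first. Write (\ref{system}) as
\[
U'+\lambda\mathcal A^i\partial_iU=\mathcal L(N)U+F_2,\qquad\mathcal A^i=(A^0)^{-1}A^i,
\]
where $F_2$ vanishes to second order at $U=0$. For $|I|\le s$, the Moser inequalities \cite{taylor} give
\[
\lambda\|[\partial^I,\mathcal A^i]\partial_iU\|_{L^2}+\|\partial^IF_2\|_{L^2}\le C_sB\delta\,\|U\|_{H^s}.
\]
Let $\mathcal E=\sum_{|I|\le s}\int\partial^IU\cdot A^0\partial^IU\,d^3x$. After an integration by parts, the other contributions to $\mathcal E'$ come from $\mathcal L$ and from $(A^0)'+\lambda\partial_iA^i$. These matrices are bounded independently of $s$. Once $C_sB\delta$ is small, we thus have $\mathcal E'\le2C_*\mathcal E$ and
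\begin{equation}
\|U\|_{H^s}\le C\delta\,e^{C_*N},
\end{equation}
with $C_*$ \emph{independent of $s$}. Fix $s\ge5$ so that $\vartheta=1/(s-2)$ satisfies $\vartheta C_*\le\kappa/2$. The embedding $H^s\subset C^{s-2}$ and interpolation between $C^0$ and $C^{s-2}$ give
\begin{equation}
\label{interp}
\|\partial^jU\|\le C\|U\|^{1-j\vartheta}\|U\|_{H^s}^{j\vartheta},\qquad j=1,2 .
\end{equation}
With $\delta_1=B^{1-\vartheta}\delta$, it follows that
\begin{equation}
\label{D}
D\le C\delta_1\lambda\,e^{\kappa N/2}\le C\delta_1e^{-\kappa N/2}.
\end{equation}
The argument will close because $\delta_1$ is sublinear in $B$.

We now estimate $U$ along the lines of constant $x^i$. Let $\mathcal R$ denote any term bounded by $C\delta_1e^{-\kappa N/2}$, and $o$ any term bounded by $CB\delta$. If $\phi$ is regular, then $\lambda\partial\phi=\mathcal R$. Since $f_i=\lambda\partial_i\hat g$ is a component of $U$, we also have $\lambda^2\partial^2\hat g=\mathcal R$.

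The spatial components of $\nabla_\mu(T^\mu{}_\nu-Q\delta^\mu_\nu)=0$ are
\begin{multline}
\label{momentum}
\partial_\mu\!\left(M\alpha\sqrt\gamma\,J\hat u^\mu v_i\right)\\
=M\alpha\sqrt\gamma\left(\tfrac12J\hat u^\mu\hat u^\nu\partial_i\hat g_{\mu\nu}-\partial_iy\right).
\end{multline}
Let $W=\alpha\hat u^0=(1+\gamma^{ij}v_iv_j)^{1/2}$ and $S_i=\sqrt\gamma\,JWv_i$. Then $|(MS_i)'|\le CMD$. Using the first bound in (\ref{D}), $\lambda(0)=1$ and (\ref{A3}), we obtain
\begin{align*}
\|S\|&\le\frac{C\delta_1}{M(N)}\left[M(0)+\int_0^N\lambda M\,e^{\kappa N_1/2}dN_1\right]\\
&\le C\delta_1e^{-\kappa N/2}.
\end{align*}
Hence $v=\mathcal R$ and $W=1+\mathcal R$. Also $W'=\mathcal R$, because $|W'|\le C|v|$.

The definition of $\Theta$ gives
\begin{equation}
\label{gamma}
\gamma_{ij}'=2[\alpha(1+b)-1]\gamma_{ij}+2\alpha\gamma_{ik}\Sigma^k{}_j+\mathcal R .
\end{equation}
Its evolution equation is
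\begin{multline*}
(\partial_0-\pounds_\beta)\Theta^i{}_j=\mathcal D^i\mathcal D_j(a\alpha)-a\alpha\Big[{}^{(3)}\!R^i{}_j+\Theta^k{}_k\Theta^i{}_j\\
-h\gamma^{ik}v_kv_j-\big(\tfrac12(\rho-p)+Q\big)\delta^i_j\Big],
\end{multline*}
where $\mathcal D$ and ${}^{(3)}\!R^i{}_j$ belong to the metric $a^2\gamma$. The trace-free part is
\begin{equation}
\Sigma'=-[3\alpha(1+b)-\epsilon]\Sigma+\mathcal R .
\end{equation}
By (\ref{A2}) the bracket exceeds $3\kappa/4$, so $\Sigma=\mathcal R$.

Next, the formula $\Box_{\hat g}x^\mu=(\alpha\sqrt\gamma)^{-1}\partial_\nu(\alpha\sqrt\gamma\,\hat g^{\nu\mu})$ turns (\ref{gauge}) into
\[
\left[\ln(\sqrt\gamma/\alpha)\right]'=15(\alpha-1)+\mathcal R,\qquad\beta'=-\beta+\mathcal R .
\]
The second equation gives $\beta=\mathcal R$ and $\beta'=\mathcal R$. The first, combined with the trace of (\ref{gamma}), gives
\begin{equation}
\label{lapse}
\alpha'=\alpha\left[-12(\alpha-1)+3\alpha b\right]+\mathcal R .
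\end{equation}

The remaining scalar variables need more care, since they need not decay and $\epsilon$ may be arbitrarily small. We compare each fluid element with the background at the same value of $Q$, by means of the regular function
\[
r=\int_{\tilde\rho}^{\rho}\frac{d\rho_1}{\rho_1+p(\rho_1)} .
\]
Then $\rho-\tilde\rho=2(1+o)\epsilon H^2r$. Because $(\ln\epsilon)'$ is bounded, we also have $\tilde H/H=1-(1+o)\epsilon z$. The Hamiltonian constraint reduces to $3H^2(1+b)^2=\rho+Q+H^2\mathcal R$. Subtracting $3\tilde H^2=\tilde\rho+Q$ yields
\begin{equation}
\label{hamiltonian}
1+b-\tilde H/H=(\tfrac13+o)\epsilon r+\mathcal R,
\end{equation}
and therefore
\begin{equation}
\label{b}
b=(\tfrac13+o)\epsilon r-(1+o)\epsilon z+\mathcal R .
\end{equation}
Equation (\ref{clock}) becomes
\begin{equation}
\label{z}
z'=-(1+o)\epsilon z+(\alpha-1)+\mathcal R .
\end{equation}
The energy equation in (\ref{euler}) and its background counterpart give the exact relation
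\[
\dot r=-(\theta-3\tilde H)+\Gamma(Q)\,(1/h-1/\tilde h).
\]
The last term has the sign of $-r$, since $\Gamma>0$ and $h$ increases with $\rho$. The expansion of the fluid is
\begin{align*}
\theta/H&=\alpha^{-1}\left[W\big(3+(\ln\sqrt\gamma)'\big)+W'\right]+\mathcal R\\
&=3(1+b)+\mathcal R .
\end{align*}
Using (\ref{hamiltonian}) and $\dot r=H(\hat u^0r'+\mathcal R)$, we find
\begin{equation}
\label{r}
r'=-\left[(1+o)\epsilon+d\right]r+\mathcal R
\end{equation}
for some function $d\ge0$.

Suppose that $\phi'=-\chi\phi+\psi$ with $\chi\ge\chi_0(N)\ge0$. Then $\|\phi\|$ is bounded by the solution of $\Phi'=-\chi_0\Phi+\|\psi\|$ with $\Phi(0)=\|\phi(0)\|$, and so
\[
\|\phi(N)\|+\int_0^N\chi_0\|\phi\|\le\|\phi(0)\|+\int_0^N\|\psi\| .
\]
We apply this to (\ref{r}), (\ref{z}) and (\ref{lapse}) in turn, inserting (\ref{b}) in the last case. With all integrals taken over $[0,N]$, the results are
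\begin{align*}
\|r\|+\tfrac12\textstyle\int\epsilon\|r\|&\le C\delta_1,\\
\|z\|+\tfrac12\textstyle\int\epsilon\|z\|&\le C\delta_1+\textstyle\int\|\alpha-1\|,\\
\|\alpha-1\|+11\textstyle\int\|\alpha-1\|&\le C\delta_1+4\textstyle\int\epsilon\|z\| .
\end{align*}
The last two inequalities give $11\int\|\alpha-1\|\le C\delta_1+8\int\|\alpha-1\|$. All three left-hand sides are therefore at most $C\delta_1$. No lower bound on $\epsilon$ has been used.

By (\ref{b}) and (\ref{gamma}),
\begin{equation}
\label{gammaint}
\|b\|+\|\gamma'\|+\int_0^N\|\gamma'\|\le C\delta_1 ,
\end{equation}
and (\ref{lapse}) bounds $\alpha'$ in the same way. Finally, $\bar hy=(p-\tilde p)+(\tilde P-\bar P)$ gives $|y|\le C(|r|+|z|)$. Every component of $U$ has now been estimated, and
\[
\|U\|+D\le CB^{1-\vartheta}\delta .
\]
Choose $B$ so that $CB^{-\vartheta}\le1/2$, and then choose $\delta_0$. The bound (\ref{boot}) is improved by a factor of two. By continuity and the continuation criterion, the solution is global.

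This establishes (\ref{main2}) and the bound on $U$. The convergence of $\gamma$ follows from (\ref{gammaint}). For $\epsilon_{\rm loc}$, we eliminate time derivatives by (\ref{system}). Then $\theta/H$ and $\dot\theta/H^2$ are smooth functions of $N$, $U$, $\lambda\partial U$ and $\lambda^2\partial^2U$, with uniformly bounded derivatives. They equal $3$ and $-3\epsilon$ when the last three arguments vanish. By (\ref{interp}) those arguments are at most $C\delta$, which completes (\ref{main1}).

It remains to prove completeness. Consider a future inextendible causal geodesic with affine parameter $\tau$. The slices are compact and the metric is smooth, so $N\to\infty$ along it. Let $\omega$ be its energy relative to the normal of the slices, and $k^i$ its spatial momentum, whose length is at most $\omega$. Then
\[
\frac{d\omega}{d\tau}=-\Theta_{ij}k^ik^j-\omega k^i\partial_i\ln\alpha,\qquad\frac{dN}{d\tau}=\frac{\omega H}{\alpha}.
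\]
Since $\Theta_{ij}$ is positive definite, $d\ln\omega/dN\le CD$, which is integrable. Thus $\omega$ is bounded above. As $H$ decreases, $dN/d\tau$ is bounded too, and $\tau\to\infty$. This proves the theorem.

Some condition on $M$ is necessary. Assume only (\ref{A1}) and (\ref{A2}). Take $\gamma_{ij}=\delta_{ij}$, $b=z=0$, and an arbitrarily small shear whose only components are $\Sigma^1{}_2=\Sigma^2{}_1\propto\sin(2\pi x^1/L)$. Solving the constraints gives $v_2\not\equiv0$. By uniqueness the solution is independent of $x^2$ and $x^3$. For $i=2$, Eq.~(\ref{momentum}) is then a source-free continuity equation for $MS_2$, and hence
\begin{equation}
\label{converse}
M(N)\int_{T^3}|S_2|\,d^3x=\text{const}>0 .
\end{equation}
If $\inf_{N\ge0}M=0$, the solution cannot remain smooth and inside a fixed small neighborhood of $U=0$. \emph{Such backgrounds are nonlinearly unstable} in the sense of the theorem. Equation (\ref{converse}) also shows that exponential decay of $v$ requires exponential growth of $M$, which is the case $N_1=0$ of (\ref{A3}).

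We turn to two families of backgrounds. First let $p=w\rho$ with $0<w\le1$. For such a fluid the continuity equation of Ref.~\cite{bock} gives $\bar\rho\propto a^{-m}$, where $m$ is fixed by the constants in the divergence law. For $0<m<3(1+w)$, Eqs.~(\ref{background}) then give
\[
\bar Q=Q_\infty+\xi\bar\rho,\qquad\xi=\frac{3(1+w)}{m}-1,
\]
and we take $Q_\infty\ge0$. These backgrounds solve (\ref{law}) with
\begin{equation}
\label{powerlaw}
\Gamma(Q)=m(Q-Q_\infty)\left[\frac Q3+\frac{Q-Q_\infty}{3\xi}\right]^{1/2}.
\end{equation}
Here $q$ is constant, $\epsilon\le m/2$ and $M\propto a^{4-m}$.

If $Q_\infty=0$, then $\Gamma\propto Q^{3/2}$ and $a\propto t^{2/m}$ in cosmic time $t$. We have $\lambda=e^{-(1-m/2)N}$, and $\lambda M$ increases. \emph{Every accelerating solution of this family, $m<2$, is therefore nonlinearly stable, for every $0<w\le1$.} The perturbed solutions also have $Q\to0$, so no cosmological constant is left behind. The form of the law matters. The algebraic relation $Q=\xi\rho$ produces the same backgrounds, but gives the total fluid the negative squared sound speed $m/3-1$ and hence the familiar gradient instability (see also Ref.~\cite{cruzlepe}).

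If $Q_\infty>0$, then $\lambda$ is bounded by a multiple of $e^{-N}$. The ratio $\lambda(N_1)M(N_1)/M(N)$ is then at most a multiple of $\max(e^{-N},e^{-(4-m)N})$. \emph{These solutions are stable for $m<4$ and, by (\ref{converse}), unstable for $m>4$.} A slow enough transfer of energy thus removes the tilt instability of fluids stiffer than radiation.

The second family joins the two periods of acceleration under a single law. Take any equation of state obeying (\ref{A1}) with $c^2\le1/3$. An example, for $\kappa<1/3$, is $c^2=(\rho/3+\kappa\rho_e)/(\rho+\rho_e)$, which describes radiation at high density and nearly pressureless matter at low density when $\kappa$ is small. Prescribe the ratio $\xi=\bar Q/\bar\rho$ as
\begin{equation}
\label{history}
\xi(N)=\frac{\xi_1}{1+e^{N-N_I}}+\frac{\xi_2}{1+e^{N_L-N}},
\end{equation}
with $\xi_1,\xi_2>1$ and $0<N_I<N_L$. Then $|\xi'|\le\xi$, and all derivatives of $\ln\xi$ are bounded by absolute constants. Define the background by
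\[
(1+\xi)\bar\rho'=-3\bar h-\xi'\bar\rho,\qquad3H^2=(1+\xi)\bar\rho .
\]
It exists for all $N$, because $(\ln\bar\rho)'$ is bounded. With $w=\bar p/\bar\rho\le1/3$,
\begin{equation}
\epsilon=\frac{3(1+w)}{2(1+\xi)},\qquad q=\frac{3\xi-\xi'/(1+w)}{1+\xi}>0 .
\end{equation}
Hence $\bar Q$ is strictly decreasing, and $\Gamma(\bar Q)=-H\bar Q'$ defines a smooth positive law. Condition (\ref{A2}) holds with constants independent of the four parameters in (\ref{history}). Moreover,
\[
(\ln\lambda M)'=3+\epsilon-(1+\bar c^2)(3-q)\ge\frac{1/2+5\xi/3}{1+\xi}>0,
\]
so only the horizon condition needs to be checked.

Put $\epsilon_j=2/(1+\xi_j)$ for $j=1,2$. We have $\epsilon\le\epsilon_1+e^{N-N_I}$ for $N\le N_I$, $\epsilon\le2$ throughout, and $\epsilon\le\epsilon_2+e^{N_L-N}$ for $N\ge N_L$. Integrating $(\ln\lambda)'=\epsilon-1$ gives $\lambda\le e^{2-\kappa N}$, provided that
\begin{equation}
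\label{enough}
(1-\epsilon_1)N_I-(N_L-N_I)\ge\kappa N_L,\qquad1-\epsilon_2\ge\kappa .
\end{equation}
The first inequality is the usual requirement that inflation outlast the era which follows it, with a margin $\kappa$.

For large $\xi_1$, this universe inflates almost exponentially for about $N_I$ e-folds. When $N_L-N_I$ is large it then enters a decelerating era, in which $Q\ll\rho$ and the ordinary Friedmann equations hold up to corrections of relative size $\xi$. Around $N_L$ it returns to permanent acceleration, with $Q\to0$. By the theorem, \emph{all histories satisfying (\ref{enough}) are nonlinearly stable with the same $\delta_0$ and $C$}, whatever the values of $\xi_1$, $\xi_2$, $N_I$ and $N_L$. Continuous dependence on initial data would not give this conclusion, since its constants deteriorate with the length of the time interval.

To summarize, acceleration by energy nonconservation in unimodular gravity does not rely on homogeneity or on linearization. Under the law (\ref{law}) it persists for an open set of inhomogeneous initial data, and the resulting spacetimes are future complete. One fluid and one law suffice for inflation, an exit, a decelerating era and late acceleration, and every fluid element passes through all of these stages.

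Several questions remain. The sound speed may be arbitrarily small, but the constants depend on its lower bound, and exact dust is not covered. The borderline case $m=4$ is undecided. The theorem concerns small classical perturbations present at the initial time, and says nothing about quantum fluctuations generated later. Finally, the function $\Gamma$, including the location of its zero, is an input. Deriving it from microscopic physics, perhaps along the lines of Ref.~\cite{pellecchia}, is a separate problem.

\begin{thebibliography}{99}

\bibitem{guth} A. H. Guth, Phys. Rev. D \textbf{23}, 347 (1981).

\bibitem{sn} A. G. Riess \emph{et al.}, Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter \emph{et al.}, Astrophys. J. \textbf{517}, 565 (1999).

\bibitem{friedrich86} H. Friedrich, Commun. Math. Phys. \textbf{107}, 587 (1986).

\bibitem{ringstrom} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008); Commun. Math. Phys. \textbf{290}, 155 (2009).

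\bibitem{fluids} I. Rodnianski and J. Speck, J. Eur. Math. Soc. \textbf{15}, 2369 (2013); J. Speck, Selecta Math. \textbf{18}, 633 (2012); C. L\"ubbe and J. A. Valiente Kroon, Ann. Phys. \textbf{328}, 1 (2013); M. Had\v{z}i\'c and J. Speck, arXiv:1309.3502; T. A. Oliynyk, Commun. Math. Phys. \textbf{346}, 293 (2016).

\bibitem{rendall} A. D. Rendall, Ann. Henri Poincar\'e \textbf{5}, 1041 (2004); F. Beyer, E. Marshall, and T. A. Oliynyk, arXiv:2302.03159.

\bibitem{fmo} G. Fournodavlos, E. Marshall, and T. A. Oliynyk, arXiv:2404.06789.

\bibitem{bfw} L. Bernhardt, D. Fajman, and Z. Wyatt, arXiv:2607.09326.

\bibitem{unimodular} J. L. Anderson and D. Finkelstein, Am. J. Phys. \textbf{39}, 901 (1971); S. Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).

\bibitem{bock} R. D. Bock, \emph{Dynamics of the universe in the modified unimodular theory of gravity}, arXiv preprint (April 2007).

\bibitem{josset} T. Josset, A. Perez, and D. Sudarsky, Phys. Rev. Lett. \textbf{118}, 021102 (2017).

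\bibitem{corral} C. Corral, N. Cruz, and E. Gonz\'alez, arXiv:2005.06052.

\bibitem{leon} G. Le\'on, arXiv:2202.04029; M. P. Piccirilli and G. Le\'on, arXiv:2307.06329; F. Plaza, G. Le\'on, and L. Kraiselburd, arXiv:2611.37994.

\bibitem{gomez} G. G\'omez, G. Palma, and N. Cruz, arXiv:2609.00201.

\bibitem{herrera} J. E. Herrera and Y. Bonder, arXiv:2402.00141.

\bibitem{friedrich85} H. Friedrich, Commun. Math. Phys. \textbf{100}, 525 (1985); see also H. Ringstr\"om, \emph{The Cauchy Problem in General Relativity} (European Mathematical Society, Z\"urich, 2009).

\bibitem{frs} G. Fournodavlos, I. Rodnianski, and J. Speck, J. Amer. Math. Soc. \textbf{36}, 827 (2023).

\bibitem{salopek} D. S. Salopek and J. R. Bond, Phys. Rev. D \textbf{42}, 3936 (1990).

\bibitem{watson} S. Watson, M. J. Perry, G. L. Kane, and F. C. Adams, arXiv:hep-th/0610054.

\bibitem{wands} D. Wands, J. De-Santiago, and Y. Wang, arXiv:1203.6776.

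\bibitem{taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations} (Springer, New York, 1996), Chaps.~13 and 16.

\bibitem{cruzlepe} M. Cruz and S. Lepe, arXiv:2611.13269.

\bibitem{pellecchia} P. Pellecchia, A. Perez, and S. Ribisi, arXiv:2607.03272.

\end{thebibliography}

\end{document}
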